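\documentclass[a4paper,12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\spn}{\operatorname{span}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{problem}{Problem}

\begin{document}

\title{Minimal volume product of convex bodies symmetric about a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the volume product of convex bodies in $\R^n$ which are symmetric about a $b$-dimensional subspace, that is, invariant under a group of order two.
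When the subspace meets the body in a simplex, we prove a lower bound which is sharp whenever $b+1$ divides $n+1$, and we show that the minimizers are then exactly the joins of $b+1$ Hanner polytopes of equal dimension.
Without this assumption, we determine the minimal volume product for all $n$ and $b$ up to the factor $4^{b+1}$.
We also find the exact minimal number of flags of a polytope with such a symmetry.
\end{abstract}

\section{Introduction and main results}

\subsection{Mahler's inequalities and the equivariant problem}

Let $\K^n$ be the set of convex bodies in $\R^n$. We write $|A|$ for the volume of a convex set $A$ in the space under consideration, and $A^\circ$ for its polar with respect to the origin. The \emph{volume product} of $K\in\K^n$ is the affine invariant
\[
\P(K):=\min_{p\in\interior K}|K|\,|(K-p)^\circ|.
\]
The unique minimizing point is the \emph{Santal\'o point} of $K$.
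A \emph{Hanner polytope} is a linear image of a polytope built from centered segments by Cartesian products and $\ell_1$-sums. We regard a point as the Hanner polytope of dimension $0$, with volume $1$.

The two conjectures of Mahler on the minimum of $\P$ were settled in dimension three by Iriyeh and Shibata \cite{IS1} (symmetric case) and by Chen, Li, Xi and Xu \cite{CLXX} (general case). Two recent preprints of OpenAI settle them in every dimension. We use the following statements from these preprints.

\begin{theorem}[{\cite[Theorem 1.1]{O1}, \cite[Theorem 1.1, Corollary 1.2]{O2}}]
\label{thm:known}
\
\begin{enumerate}[\upshape (i)]
\item If $K\in\K^n$ and $K=-K$, then $|K|\,|K^\circ|\ge 4^n/n!$, with equality exactly for Hanner polytopes.
\item Every $K\in\K^n$ satisfies $\P(K)\ge (n+1)^{n+1}/(n!)^2$, with equality exactly for simplices.
\item Let $\varphi$ be a lower semicontinuous convex function on $\R^n$ with $0<\int e^{-\varphi}<\infty$, and let $\varphi^*$ be its Legendre transform. Then $\int e^{-\varphi}\int e^{-\varphi^*}\ge e^n$.
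\end{enumerate}
\end{theorem}

Part (iii) is deduced from (ii) by an argument of Fradelizi and Meyer \cite{FM}.
Parts (i) and (ii) are the cases $G=\{\pm E\}$ and $G=\{E\}$ of a question raised by Iriyeh and Shibata \cite{IS2}, where $E$ is the identity matrix.

\begin{problem}
For a finite group $G\subset O(n)$, find the minimum of $\P$ on the set $\K^n(G)$ of $G$-invariant convex bodies, and describe the bodies which attain it.
\end{problem}

\subsection{Known results}

Most earlier answers concern large groups or low dimensions. Saint-Raymond \cite{SR} and Meyer \cite{Me} treated the group of all coordinate sign changes. Barthe and Fradelizi \cite{BF} treated the symmetry groups of regular polytopes and their products. Iriyeh and Shibata treated many subgroups of $O(3)$ in \cite{IS2,IS4}, and the rotation groups of the cube and the simplex in \cite{IS3}.

We consider the smallest nontrivial groups. Up to conjugation, the subgroups of $O(n)$ of order two are
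\[
G_b:=\{E,\sigma\},\qquad \sigma(x,y):=(-x,y)\quad\bigl((x,y)\in\R^{n-b}\times\R^b\bigr),\qquad 0\le b<n.
\]
For $K\in\K^n(G_b)$ we call $K_0:=\{y\in\R^b;\ (0,y)\in K\}$ the \emph{axis} of $K$.

Theorem \ref{thm:known} solves the Problem for $G_b$ at the two ends of the range. For $b=0$ the minimizers are Hanner polytopes. For $n\le 2b+1$ there is a $G_b$-invariant simplex, so the symmetry does not raise the minimum. Between these ends, Theorem \ref{thm:known} (ii) gives a bound of order $e^n/n!$ only, up to a polynomial factor. The closest earlier result that we know is due to Meyer and Reisner \cite{MR}, who obtained a sharp bound for bodies whose parallel hyperplane sections are homothetic and have collinear Santal\'o points. For a body in $\K^n(G_b)$, the sections orthogonal to the axis are centrally symmetric, but their shape may vary.

\subsection{The results for groups of order two}

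Throughout the paper we put
\[
a:=n-b,\qquad m:=b+1,\qquad N:=n+1=a+m,\qquad z:=\frac{N}{m}.
\]
Let $L_i\subset\R^{a_i}$ $(1\le i\le m)$ be origin-symmetric convex bodies, where $a_i\ge0$ and $\sum a_i=a$. Let $p_1,\dots,p_m$ be the vertices of a simplex in $\R^b$. The \emph{join} of the $L_i$ is
\[
\conv\bigcup_{i=1}^m\bigl(L_i\times\{p_i\}\bigr)\subset(\R^{a_1}\times\dots\times\R^{a_m})\times\R^b.
\]
It belongs to $\K^n(G_b)$. We denote by $J_{n,b}$ any join of $m$ Hanner polytopes whose dimensions $a_i$ differ by at most one. It is a Hanner polytope if $b=0$, and a simplex if $n\le 2b+1$. Lemma \ref{lem:join} gives
\begin{equation}
\label{eq:PJ}
\P(J_{n,b})=\frac{4^aN^N}{(n!)^2}\prod_{i=1}^m\frac{a_i!}{(a_i+1)^{a_i+1}}.
\end{equation}
We propose the following common extension of the two inequalities of Mahler.

\begin{conjecture}
$\P(K)\ge\P(J_{n,b})$ holds for every $K\in\K^n(G_b)$.
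\end{conjecture}

We do not prove the Conjecture in full. Our main theorem proves it, with the equality cases, when the axis is a simplex and $b+1$ divides $n+1$. Nothing is assumed about the shape of the sections.

\begin{theorem}
\label{thm:main}
Let $K\in\K^n(G_b)$, and assume that the axis of $K$ is a simplex. Then
\begin{equation}
\label{eq:main}
\P(K)\ge\frac{4^{n-b}\,(b+1)^{n+1}}{(n!)^2}\;\Gamma\Bigl(\frac{n+1}{b+1}\Bigr)^{b+1}.
\end{equation}
If $b+1$ divides $n+1$, the right-hand side equals $\P(J_{n,b})$. Equality holds in \eqref{eq:main} if and only if $b+1$ divides $n+1$ and $K$ is an affine image of a join of $b+1$ Hanner polytopes of equal dimension.
\end{theorem}

The assumption on the axis is automatic for $b\le1$. For an arbitrary axis we obtain the Conjecture up to a factor which does not depend on $n$.

\begin{theorem}
\label{thm:general}
Let $K\in\K^n(G_b)$.
\begin{enumerate}[\upshape (i)]
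\item $\P(K)\ge 4^{-(b+1)}\,\P(J_{n,b})$.
\item For every simplex $\triangle\subset\R^b$ which contains the axis $K_0$,
\[
\P(K)\ge\frac{|K_0|}{|\triangle|}\,\exp\Bigl(-\frac{2(b+1)^2}{n+1}\Bigr)\,\P(J_{n,b}).
\]
\end{enumerate}
\end{theorem}

For fixed $b$, Stirling's formula turns \eqref{eq:PJ} into
\[
\P(J_{n,b})\sim(b+1)^{(b+1)/2}\Bigl(\frac{\pi}{8n}\Bigr)^{b/2}\,\frac{4^n}{n!}\qquad(n\to\infty).
\]
Hence the minimum in the Problem for $G_b$ has the exact order $n^{-b/2}4^n/n!$: each fixed direction lowers the symmetric bound by a factor of order $\sqrt n$. Part (ii) also shows that, for a simplex as axis, $J_{n,b}$ is asymptotically optimal as soon as $b=o(\sqrt n)$, with no divisibility condition.

The combinatorial counterpart of the Conjecture holds without any restriction. A \emph{flag} of a polytope is a maximal chain of faces. Winter \cite[Corollary 2]{Wi} proved that an origin-symmetric $d$-polytope $P$ has at least $2^{-d}(d!)^2|P|\,|P^\circ|$ flags. As he notes, Theorem \ref{thm:known} (i) then gives at least $2^dd!$ flags, which was conjectured by Kalai. We extend this bound to all groups of order two.

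\begin{theorem}
\label{thm:flags}
Every polytope in $\K^n(G_b)$ has at least as many flags as $J_{n,b}$, namely
$(n+1)!\,2^{n-b}/\prod_{i=1}^m(a_i+1)$.
\end{theorem}

The results on the volume product are summarized as follows.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Class of bodies in $\K^n(G_b)$ & $\min\P/\P(J_{n,b})$ & Source\\ \hline
$b=0$ & $1$ & \cite{O1}\\
$n\le 2b+1$ & $1$ & \cite{O2}\\
axis a simplex, $(b+1)\mid(n+1)$ & $1$ & Theorem \ref{thm:main}\\
axis a simplex, $b=o(\sqrt n)$ & $1-o(1)$ & Theorem \ref{thm:general} (ii)\\
all bodies, all $n$ and $b$ & in $[4^{-(b+1)},1]$ & Theorem \ref{thm:general} (i)\\ \hline
\end{tabular}
\end{center}

\subsection{Method of the proof and organization of this paper}

Following Klartag \cite{Kl}, we write $\P(K)$ as the product of the Laplace transforms of a cone and of its dual. Theorem \ref{thm:known} (i) applies to each section orthogonal to the axis, but integrating these inequalities directly does not give the sharp constant. We therefore enlarge the cone by coordinates on which $\sigma$ acts as $-1$. Producing weights by means of extra coordinates is a familiar device; see \cite{SR,FM}.

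The main step is a monotonicity property. One new coordinate can be attached either to the cone or to its dual. These two choices give a pair of differential inequalities, and together they show that the suitably normalized infimum does not increase when a coordinate is added. So it suffices to prove a bound which is sharp in the limit of infinitely many coordinates. We get such a bound by attaching any number of coordinates at once and summing the resulting inequalities with Poisson weights.

Section \ref{sec:one} contains two estimates in one variable. Section \ref{sec:cones} introduces the cones and proves the asymptotically sharp bound. The inequality of Theorem \ref{thm:main} is proved in Section \ref{sec:ineq}, and its equality conditions in Section \ref{sec:eq}. These sections use only part (i) of Theorem \ref{thm:known}. Theorems \ref{thm:general} and \ref{thm:flags} are proved in Sections \ref{sec:general} and \ref{sec:flags}.

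\section{One dimensional estimates}
\label{sec:one}

\subsection{A pair of differential inequalities}

\begin{lemma}
\label{lem:ode}
Let $c,\delta>0$, and let $F,G$ be positive $C^1$-functions on $[0,\delta]$ with $F'G\ge c$ and $-FG'\ge c$. Then
\[
F(\delta)\,G(0)\ge e\,c\,\delta.
\]
If equality holds, then $F'/F=-G'/G=1/\delta$ on $[0,\delta]$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $FG$, attained at $\tau_0$. Both $(\log F)'$ and $-(\log G)'$ are at least $c/(FG)\ge c/M$. We integrate the first over $[\tau_0,\delta]$ and the second over $[0,\tau_0]$, and obtain
\[
\log\bigl(F(\delta)G(0)\bigr)\ge\log M+\frac{c\delta}{M}\ge1+\log(c\delta).
\]
Equality forces $M=c\delta$ and $FG=M$ on both intervals. Then we may take $\tau_0=0$ and $\tau_0=\delta$, which gives the last assertion.
\end{proof}

\subsection{A Poisson sum}

\begin{lemma}
\label{lem:poisson}
For every $w>0$,
\[
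\Bigl(\sum_{k=0}^\infty\sqrt{\frac{w^k}{k!}}\Bigr)^2\ge 2we^w\sqrt{\frac{2\pi}{w+2}}.
\]
\end{lemma}

\begin{proof}
We put $y:=w/2$, $\nu:=(k+1)/2$, and $c_\nu:=y^{\nu-1}/\Gamma(\nu)$. The duplication formula and the log-convexity of $\Gamma$ give
\[
k!=\pi^{-1/2}2^k\,\Gamma(\nu)\Gamma(\nu+\tfrac12)\le\pi^{-1/2}2^k\,\nu^{1/2}\,\Gamma(\nu)^2.
\]
Hence $\sqrt{w^k/k!}\ge\pi^{1/4}y^{1/2}\nu^{-1/4}c_\nu$. Separating the integers from the half-integers, we have
\[
S:=\sum_\nu c_\nu=e^y+\Bigl(\frac1{\sqrt{\pi y}}+e^y\operatorname{erf}\sqrt y\Bigr)\ge2e^y,
\]
because $1-\operatorname{erf}\sqrt y\le e^{-y}/\sqrt{\pi y}$. Since $(\nu-1)c_\nu=yc_{\nu-1}$ for $\nu\ge3/2$, we also have $\sum_\nu(\nu-1)c_\nu=yS-c_{1/2}/2\le yS$. Jensen's inequality now yields $\sum_\nu\nu^{-1/4}c_\nu\ge S(1+y)^{-1/4}$. So the square of the sum in the statement is at least $4\sqrt\pi\,ye^{2y}(1+y)^{-1/2}$, as claimed.
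\end{proof}

\section{Preliminaries on cones}
\label{sec:cones}

\subsection{The volume product and Laplace transforms}

A cone is \emph{proper} if it is closed and convex, has an interior point, and contains no line. For a proper cone $D\subset\R^d$ we put
\[
D^*:=\{s;\ s\cdot t\ge0\text{ for all }t\in D\},\qquad
\chi_D(u):=\int_De^{-u\cdot t}\,dt\quad(u\in\interior D^*).
\]
Let $u\in\interior D^*$ and $v\in\interior D$. Let $L:=D\cap\{t;\ u\cdot t=1\}$ and $p:=v/(u\cdot v)$. Integration over slices gives
\begin{equation}
\label{eq:klartag}
(u\cdot v)^d\,\chi_D(u)\,\chi_{D^*}(v)=((d-1)!)^2\,|L|\,|(L-p)^\circ|,
\end{equation}
where the polar is taken in the hyperplane $u^\perp$; see \cite[Lemma 2.1]{Kl}. In particular, Theorem \ref{thm:known} (ii) says that
\begin{equation}
\label{eq:conemahler}
\chi_D(u)\,\chi_{D^*}(v)\ge\Bigl(\frac{d}{u\cdot v}\Bigr)^d.
\end{equation}

An \emph{$(a,m)$-cone} is a proper cone $C\subset\R^a\times\R^m$, $a\ge1$, which is invariant under $(x,t)\mapsto(-x,t)$. Its \emph{sections} and its \emph{axis} are
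\[
C(t):=\{x;\ (x,t)\in C\},\qquad C_0:=\{t;\ (0,t)\in C\}.
\]
By the symmetry, $C_0$ is also the projection of $C$ to $\R^m$. It is a proper cone, and $C(t)$ is an origin-symmetric convex body for $t\in\interior C_0$. The dual $C^*$ is an $(a,m)$-cone with axis $C_0^*:=(C_0)^*$. We identify $u\in\R^m$ with $(0,u)$, so that
\[
\chi_C(u)=\int_{\R^m}|C(t)|\,e^{-u\cdot t}\,dt\qquad(u\in\interior C_0^*).
\]
This function is real analytic and homogeneous of degree $-(a+m)$.

We write $\R^m_+:=[0,\infty)^m$ and $\one:=(1,\dots,1)$, and we denote the standard basis of $\R^m$ by $e_1,\dots,e_m$. It is convenient to normalize the volume product by
\[
\M(K):=\frac{(n!)^2}{N^N}\,\P(K).
\]
Let $K\in\K^n(G_b)$, and let $\triangle\supset K_0$ be a simplex in $\R^b$. Using the barycentric coordinates $t$ of $\triangle$, we place $K$ in the hyperplane $\{\one\cdot t=1\}$ of $\R^a\times\R^m$. Then $K$ generates an $(a,m)$-cone $C$ with
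\begin{equation}
\label{eq:axis}
C_0\subset\R^m_+,\qquad\chi_{C_0}(\one)=\frac{|K_0|}{|\triangle|}.
\end{equation}
The Santal\'o point of $K$ is unique, so it lies on the axis. Hence \eqref{eq:klartag} gives
\begin{equation}
\label{eq:M}
\M(K)=\min\bigl\{\chi_C(\one)\,\chi_{C^*}(v);\ v\in\interior C_0,\ \one\cdot v=N\bigr\}.
\end{equation}

\begin{lemma}
\label{lem:join}
A join $J$ of Hanner polytopes of dimensions $a_1,\dots,a_m$ satisfies $\M(J)=4^a\prod_i\Gamma(z_i)z_i^{-z_i}$, where $z_i:=a_i+1$. Moreover,
\begin{equation}
\label{eq:MJ}
\M(J_{n,b})\le4^ae^{-N}\Bigl(\frac{2\pi}{z}\Bigr)^{m/2}e^{m/(4z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_i$ be the Hanner polytopes, and take $\triangle$ to be the axis of $J$. Then $C$ is the product of the cones over the $H_i$, and
\[
\chi_C(\one)\chi_{C^*}(v)=\prod_i(a_i!)^2|H_i|\,|H_i^\circ|\,v_i^{-z_i}=4^a\prod_i\Gamma(z_i)v_i^{-z_i}.
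\]
Under the condition $\one\cdot v=N$, the minimum is attained at $v_i=z_i$.

For $J_{n,b}$, write $z=q+\theta$ with an integer $q\ge1$ and $0\le\theta<1$. Then $\theta m$ of the $z_i$ equal $q+1$ and the others equal $q$, so that
\[
\frac1m\sum_i\frac z{z_i}=1+\frac{\theta(1-\theta)}{q(q+1)}\le1+\frac1{4z}.
\]
It follows that $\frac12\sum_i\log(z/z_i)\le m/(8z)$ and $\sum_i1/(12z_i)\le5m/(48z)$. Now \eqref{eq:MJ} follows from Stirling's bound $\Gamma(x)x^{-x}\le e^{-x}\sqrt{2\pi/x}\,e^{1/(12x)}$.
\end{proof}

\subsection{An estimate for sections}

\begin{lemma}
\label{lem:section}
Let $C$ be an $(a,m)$-cone and $t\in\interior C_0$. Then
\[
|C(t)|\,\chi_{C^*}(t)\ge4^a\chi_{C_0^*}(t).
\]
If equality holds, then $C(t)$ is a Hanner polytope, and for almost every $\xi\in\R^a$ the fiber $\{s;\ (\xi,s)\in C^*\}$ is a translate of $C_0^*$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R^a$, and let $h_\xi(t')$ be the support function of $C(t')$ at $\xi$. The function $h_\xi$ is concave and positively homogeneous on $C_0$. A supergradient $s_\xi$ at the interior point $t$ therefore satisfies $h_\xi(t')\le s_\xi\cdot t'$ on $C_0$, with equality at $t'=t$. Since the sections are symmetric, this means that $(\xi,s_\xi)\in C^*$. Thus the fiber over $\xi$ contains $s_\xi+C_0^*$, and
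\[
\chi_{C^*}(t)\ge\chi_{C_0^*}(t)\int_{\R^a}e^{-h_\xi(t)}\,d\xi=\chi_{C_0^*}(t)\,a!\,|C(t)^\circ|.
\]
Both assertions now follow from Theorem \ref{thm:known} (i), as the fibers are closed and convex.
\end{proof}

\subsection{Attaching coordinates}

Let $C$ be an $(a,m)$-cone with $C_0\subset\R^m_+$. For a vector $k=(k_1,\dots,k_m)$ of nonnegative integers we put $|k|:=\sum_ik_i$ and
\[
C[k]:=\bigl\{(x,y_1,\dots,y_m,t);\ (x,t)\in C,\ y_i\in[-t_i,t_i]^{k_i}\bigr\}.
\]
This is an $(a+|k|,m)$-cone with the same axis $C_0$. Its dual is the closure of the sum of $C^*$ and of the cones $\{(0,\eta_i,\lambda e_i);\ \|\eta_i\|_1\le\lambda\}$. Since $e_i\in C_0^*$, we obtain
\begin{equation}
\label{eq:dual}
C[k]^*=\Bigl\{(\xi,\eta_1,\dots,\eta_m,s);\ \Bigl(\xi,\,s-\sum_i\|\eta_i\|_1e_i\Bigr)\in C^*\Bigr\}.
\end{equation}
In particular, for $k=e_i$ we have
\begin{equation}
\label{eq:onecoord}
\chi_{C[e_i]}(u)=-2\,\partial_i\chi_C(u),\qquad
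\chi_{C[e_i]^*}(v)=\frac2{v_i}\,\chi_{C^*}(v).
\end{equation}

Applying Lemma \ref{lem:section} to all the cones $C[k]^*$ together gives the following bound.

\begin{proposition}
\label{prop:asym}
Let $C$ be an $(a,m)$-cone with $C_0\subset\R^m_+$. Let $u\in(0,\infty)^m$ and $v\in\interior C_0$, and put $w_i:=u_iv_i$. Then
\[
\chi_C(u)\,\chi_{C^*}(v)\ge4^a\,\chi_{C_0}(u)\prod_{i=1}^mu_i\,e^{-w_i}\sqrt{\frac{2\pi}{w_i+2}}.
\]
\end{proposition}

\begin{proof}
Put $g(s):=|C^*(s)|$ for $s\in\R^m$. This function is nondecreasing in each variable, because $e_i\in C_0^*$. On $[0,\infty)$, let $\nu_0$ be the Dirac mass at $0$, and let $d\nu_j:=r^{j-1}dr/(j-1)!$ for $j\ge1$. We use multi-index notation, put $\nu_k:=\nu_{k_1}\otimes\dots\otimes\nu_{k_m}$, and define
\[
P_k:=\int g(2u-r)\,d\nu_k(r),\qquad Q_k:=\int t^k\,|C(t)|\,e^{-2u\cdot t}\,dt.
\]
By \eqref{eq:dual}, the section of $C[k]^*$ at $2u$ has volume $2^{|k|}P_k$. Also $\chi_{C[k]}(2u)=2^{|k|}Q_k$. Lemma \ref{lem:section}, applied to $C[k]^*$, therefore gives
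\begin{equation}
\label{eq:PQ}
P_kQ_k\ge4^a\chi_{C_0}(2u)\qquad\text{for every }k.
\end{equation}

Expanding $e^{u\cdot t}$ in a power series, we get $\chi_C(u)=\sum_ku^kQ_k/k!$. Next, let $r_+$ denote the coordinatewise positive part of $r$. The image of the measure $e^{v\cdot r}dr$ on $\R^m$ under $r\mapsto r_+$ is $\sum_kv^{k-\one}\nu_k$. By the monotonicity of $g$,
\[
\chi_{C^*}(v)\ge e^{-2u\cdot v}\int_{\R^m}g(2u-r_+)\,e^{v\cdot r}\,dr=e^{-2u\cdot v}\sum_kv^{k-\one}P_k.
\]
The Cauchy--Schwarz inequality and \eqref{eq:PQ} now yield
\[
\chi_C(u)\,\chi_{C^*}(v)\ge4^a\chi_{C_0}(u)\prod_{i=1}^m\frac{e^{-2w_i}}{2v_i}\Bigl(\sum_{j=0}^\infty\sqrt{\frac{w_i^j}{j!}}\Bigr)^2,
\]
where we used $\chi_{C_0}(2u)=2^{-m}\chi_{C_0}(u)$. Lemma \ref{lem:poisson} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: inequality}
\label{sec:ineq}

\subsection{Monotonicity under the addition of a coordinate}

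Let $\psi:=\Gamma'/\Gamma$, which is an increasing bijection from $(0,\infty)$ to $\R$. We put
\[
\Omega(x):=\Gamma(x)\,e^{-x\psi(x)}=\min_{y>0}\,\Gamma(y)\,e^{-y\psi(x)},
\]
where the second equality follows from the convexity of $\log\Gamma$. From $\psi(x+1)=\psi(x)+1/x$ we obtain
\begin{equation}
\label{eq:Omega}
e^{\psi(x+1)}\,\Omega(x+1)=\frac xe\,\Omega(x).
\end{equation}

Fix $m$, and let $\zeta\in(0,\infty)^m$. We call a triple $(C,u,v)$ \emph{$\zeta$-admissible} if
\begin{itemize}
\item $C$ is an $(a,m)$-cone with axis $\R^m_+$, for some $a\ge1$;
\item $u,v\in(0,\infty)^m$ satisfy $u_iv_i=e^{\psi(\zeta_i)}$ for all $i$.
\end{itemize}
In this case $(C^*,v,u)$ is also $\zeta$-admissible. We define
\[
\rho(\zeta):=\inf\frac{\chi_C(u)\,\chi_{C^*}(v)}{4^a\prod_i\Omega(\zeta_i)},
\]
where the infimum runs over all $\zeta$-admissible triples, in all dimensions $a$.

\begin{lemma}
\label{lem:step}
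Let $(C,u,v)$ be $\zeta$-admissible, and let $1\le i\le m$. If $0<\rho_0\le\rho(\zeta+e_i)$, then
\[
\chi_C(u)\,\chi_{C^*}(v)\ge\rho_0\,4^a\prod_j\Omega(\zeta_j).
\]
If equality holds, then multiplying $u_i$ by any $r>0$ multiplies $\chi_C(u)$ by $r^{-\zeta_i}$, and multiplying $v_i$ by $r$ multiplies $\chi_{C^*}(v)$ by $r^{-\zeta_i}$.
\end{lemma}

\begin{proof}
Put $\delta:=1/\zeta_i$. For $0\le\tau\le\delta$, let $u^\tau$ and $v^\tau$ be obtained from $u$ and $v$ by replacing the $i$-th coordinates with $e^{\delta-\tau}u_i$ and $e^\tau v_i$. Then $u_i^\tau v_i^\tau=w:=e^{\psi(\zeta_i+1)}$. Hence both
\[
\bigl(C[e_i],u^\tau,v^\tau\bigr)\qquad\text{and}\qquad\bigl(C^*[e_i],v^\tau,u^\tau\bigr)
\]
are $(\zeta+e_i)$-admissible. Put $F(\tau):=\chi_C(u^\tau)$ and $G(\tau):=\chi_{C^*}(v^\tau)$. By \eqref{eq:onecoord}, the products of Laplace transforms for these two triples are $4F'G/w$ and $-4FG'/w$, respectively. Each of them is at least $\rho_0\,4^{a+1}\Omega(\zeta_i+1)\prod_{j\ne i}\Omega(\zeta_j)$. In view of \eqref{eq:Omega}, this says that
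\[
F'G\ge c,\qquad-FG'\ge c,\qquad c:=\frac{\rho_0\,4^a}{e\delta}\prod_j\Omega(\zeta_j).
\]
Since $F(\delta)=\chi_C(u)$ and $G(0)=\chi_{C^*}(v)$, Lemma \ref{lem:ode} gives the inequality.

In the case of equality, Lemma \ref{lem:ode} gives $F'/F=-G'/G=\zeta_i$. This is the last assertion for $1\le r\le e^\delta$, and analyticity extends it to all $r>0$.
\end{proof}

\begin{proposition}
\label{prop:sharp}
$\rho(\zeta)\ge1$ holds for every $\zeta\in(0,\infty)^m$.
\end{proposition}

\begin{proof}
Put $w_i:=e^{\psi(\zeta_i)}$. For $C_0=\R^m_+$ we have $\chi_{C_0}(u)\prod_iu_i=1$. Moreover, the choice $y=w_i$ in the definition of $\Omega$ gives $\Omega(\zeta_i)\le\Gamma(w_i)w_i^{-w_i}$. Proposition \ref{prop:asym} and Stirling's bound therefore show that
\[
\rho(\zeta)\ge\prod_{i=1}^m\sqrt{\frac{w_i}{w_i+2}}\;e^{-1/(12w_i)}.
\]
Thus $\rho$ is positive, and $\liminf_{k\to\infty}\rho(\zeta+k\one)\ge1$. On the other hand, Lemma \ref{lem:step} implies that $\rho(\zeta)\ge\rho(\zeta+e_i)$ for all $\zeta$ and $i$. Hence $\rho(\zeta)\ge\rho(\zeta+k\one)$ for every positive integer $k$, and the claim follows.
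\end{proof}

\subsection{The choice of the parameters}

Let $K$ be as in Theorem \ref{thm:main}. We take $\triangle=K_0$, so that the associated cone $C$ has axis $\R^m_+$. Let $v$ attain the minimum in \eqref{eq:M}.

The sum $\sum_i\psi^{-1}(\log(\lambda v_i))$ increases continuously from $0$ to $\infty$ as $\lambda$ runs over $(0,\infty)$. So there are $\lambda>0$ and $\zeta\in(0,\infty)^m$ with
\[
\lambda v_i=e^{\psi(\zeta_i)},\qquad\sum_i\zeta_i=N.
\]
The triple $(C,\lambda\one,v)$ is $\zeta$-admissible. By homogeneity and Proposition \ref{prop:sharp},
\begin{equation}
\label{eq:chain}
\begin{aligned}
\M(K)=\lambda^N\chi_C(\lambda\one)\,\chi_{C^*}(v)
&\ge4^a\lambda^N\prod_i\Omega(\zeta_i)=4^a\prod_i\Gamma(\zeta_i)\,v_i^{-\zeta_i}\\
&\ge4^a\prod_i\Gamma(\zeta_i)\,\zeta_i^{-\zeta_i}\ \ge\ 4^a\bigl(\Gamma(z)\,z^{-z}\bigr)^m.
\end{aligned}
\end{equation}
The second inequality is the weighted arithmetic--geometric mean inequality, since $\sum v_i=\sum\zeta_i=N$. The third holds because $\log\Gamma(x)-x\log x$ is strictly convex, its second derivative being $\psi'(x)-1/x>0$.

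Multiplying \eqref{eq:chain} by $N^N/(n!)^2$, we obtain \eqref{eq:main}. If $z$ is an integer, Lemma \ref{lem:join} shows that every join of $m$ Hanner polytopes of dimension $z-1$ attains equality.

\section{Proof of Theorem \ref{thm:main}: equality conditions}
\label{sec:eq}

Assume that equality holds in \eqref{eq:main}. We keep the notation of Section \ref{sec:ineq}. Then \eqref{eq:chain} gives $\zeta=z\one$, and the pair $(u,v)=(\lambda\one,v)$ satisfies
\begin{equation}
\label{eq:extremal}
u_iv_i=e^{\psi(z)}\quad(1\le i\le m),\qquad\chi_C(u)\,\chi_{C^*}(v)=4^a\,\Omega(z)^m.
\end{equation}

\subsection{The volumes of the sections}

By Proposition \ref{prop:sharp}, Lemma \ref{lem:step} applies with $\rho_0=1$. It holds with equality for every pair satisfying \eqref{eq:extremal} and for every $i$. So if we replace $(u_i,v_i)$ with $(ru_i,v_i/r)$, then $\chi_C$ is multiplied by $r^{-z}$ and $\chi_{C^*}$ by $r^z$. In particular, the new pair satisfies \eqref{eq:extremal} again. Changing the coordinates one after another, we find constants $A,B>0$ such that
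\[
\chi_C(u)=A\prod_iu_i^{-z},\qquad\chi_{C^*}(v)=B\prod_iv_i^{-z}\qquad\text{for all }u,v\in(0,\infty)^m.
\]
By \eqref{eq:extremal}, $AB=4^a\Gamma(z)^m$. The uniqueness of the Laplace transform gives
\begin{equation}
\label{eq:monomial}
|C(t)|=\frac{A}{\Gamma(z)^m}\prod_it_i^{z-1}\qquad\bigl(t\in(0,\infty)^m\bigr).
\end{equation}
Consequently $|C(\one)|\,\chi_{C^*}(\one)=4^a$. This is equality in Lemma \ref{lem:section} at $t=\one$.

\subsection{The splitting of the cone}

We put $h_i(\xi):=\inf\{s_i;\ (\xi,s)\in C^*\}$. This function is finite, nonnegative, even, and sublinear on $\R^a$. So it is the support function of an origin-symmetric compact convex set $L_i$. The closed convex cone
\[
C':=\Bigl\{(x,t);\ t\in\R^m_+,\ x\in\sum_it_iL_i\Bigr\}
\]
has the dual $\{(\xi,s);\ s_i\ge h_i(\xi)\text{ for all }i\}$, which contains $C^*$. By the equality condition of Lemma \ref{lem:section}, these two closed convex cones have the same fiber over almost every $\xi$. Hence they coincide, and $C=C'$.

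The volume $|\sum_it_iL_i|$ is a polynomial in $t$. Since $\sum_iL_i$ has an interior point, its degree in $t_i$ is $\dim L_i$. Comparing with \eqref{eq:monomial}, we see that $z$ is an integer and that $\dim L_i=z-1$ for all $i$. These dimensions add up to $a$. So $\R^a$ is the direct sum of the spans of the $L_i$, and $K$ is an affine image of their join.

Finally, $C(\one)$ is a linear image of $L_1\times\dots\times L_m$, and it is a Hanner polytope by Lemma \ref{lem:section}. The polar of a product is the $\ell_1$-sum of the polars, so that
\[
4^a=a!\,\P(C(\one))=\prod_{i=1}^m(z-1)!\,\P(L_i).
\]
By Theorem \ref{thm:known} (i), each factor is at least $4^{z-1}$. Hence each factor equals $4^{z-1}$, and each $L_i$ is a Hanner polytope. This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:general}}
\label{sec:general}

Let $C$ be the cone associated with $K$ and a simplex $\triangle\supset K_0$. Put $u:=\one$, and let $v$ attain the minimum in \eqref{eq:M}. Thus $\M(K)=\chi_C(u)\chi_{C^*}(v)$ and $u\cdot v=N$.

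\subsection{The bound independent of the axis}

We prove (i) by applying Lemma \ref{lem:section} to both $C$ and $C^*$, and then combining the two axes by \eqref{eq:conemahler}. Between these steps we compare a Laplace transform with a Legendre transform, in the spirit of \cite{Na,BMR}.

Put $A:=\chi_C(u)$ and $B:=\chi_{C^*}(v)$. The function $|C^*(s)|e^{-v\cdot s}$ is log-concave by the Brunn--Minkowski inequality, and it is upper semicontinuous. We write it as $Me^{-2\varphi(s)}$, where $\varphi$ is convex and $\min\varphi=\varphi(s_0)=0$. Lemma \ref{lem:section}, applied to $C^*$ at $u$, gives
\begin{equation}
\label{eq:Mlow}
M\ge|C^*(u)|\,e^{-N}\ge\frac{4^ae^{-N}\chi_{C_0}(u)}{A}.
\end{equation}
By convexity, $2\varphi((s+s_0)/2)\le\varphi(s)$. Hence
\begin{equation}
\label{eq:I}
I:=\int e^{-\varphi}\le2^m\int e^{-2\varphi}=\frac{2^mB}{M}.
\end{equation}
For every $y\in\R^m$ we have
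\[
\chi_{C^*}(v+y)=M\int e^{-2\varphi(s)-y\cdot s}\,ds\le MI\,e^{\varphi^*(-y)}.
\]
In particular, $\varphi^*(-y)=\infty$ if $v+y\notin C_0$, because the integral diverges there. Jensen's inequality gives $\chi_{C_0^*}(v+y)\ge\chi_{C_0^*}(v)e^{-\bar s\cdot y}$, where $\bar s$ is the barycenter of $e^{-v\cdot s}ds$ on $C_0^*$. We now apply Lemma \ref{lem:section} to $C$ at every point $t=v+y$ of $\interior C_0$, and obtain
\[
A\ge4^a\int_{\interior C_0}\frac{\chi_{C_0^*}(t)}{\chi_{C^*}(t)}\,e^{-u\cdot t}\,dt
\ge\frac{4^ae^{-N}\chi_{C_0^*}(v)}{MI}\int_{\R^m}e^{-\varphi^*(-y)-(u+\bar s)\cdot y}\,dy.
\]
By Theorem \ref{thm:known} (iii) for $\varphi(\,\cdot+u+\bar s)$, the last integral is at least $e^m/I$. Together with \eqref{eq:I}, this gives
\[
AB^2\ge4^ae^{-N}(e/4)^m\chi_{C_0^*}(v)\,M.
\]
Inserting \eqref{eq:Mlow} and using \eqref{eq:conemahler} for $C_0$, we arrive at
\[
\M(K)^2\ge16^ae^{-2N}\Bigl(\frac e4\Bigr)^m\chi_{C_0}(u)\,\chi_{C_0^*}(v)\ge16^ae^{-2N}\Bigl(\frac e{4z}\Bigr)^m.
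\]
Since $z\ge1$, comparison with \eqref{eq:MJ} yields
\[
\frac{\P(K)}{\P(J_{n,b})}\ge\Bigl(\frac{\sqrt e}{8\pi}\Bigr)^{m/2}\ge4^{-m},
\]
where the last step is the inequality $\sqrt e>\pi/2$. This proves (i).

\subsection{The bound by a circumscribed simplex}

By Proposition \ref{prop:asym}, \eqref{eq:axis}, and the arithmetic--geometric mean inequality,
\[
\M(K)\ge\frac{|K_0|}{|\triangle|}\,4^ae^{-N}\prod_{i=1}^m\sqrt{\frac{2\pi}{v_i+2}}
\ge\frac{|K_0|}{|\triangle|}\,4^ae^{-N}\Bigl(\frac{2\pi}{z+2}\Bigr)^{m/2}.
\]
Dividing by \eqref{eq:MJ} and using $1+2/z\le e^{2/z}$, we get
\[
\frac{\P(K)}{\P(J_{n,b})}\ge\frac{|K_0|}{|\triangle|}\,e^{-5m/(4z)}.
\]
Since $m/z=(b+1)^2/(n+1)$, this proves (ii). \qed

\section{Proof of Theorem \ref{thm:flags}}
\label{sec:flags}

For faces $F\subset F'$ of a proper polyhedral cone, let $\Phi[F,F']$ be the number of maximal chains of faces from $F$ to $F'$. The next lemma is close to the monotonicity results of Billera and Ehrenborg \cite{BE}. We include a direct proof.

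\begin{lemma}
\label{lem:shuffle}
Let $F$ be a $k$-dimensional face of an $r$-dimensional proper polyhedral cone $D$. Then
\[
\Phi[0,D]\ge\binom rk\,\Phi[0,F]\,\Phi[F,D].
\]
\end{lemma}

\begin{proof}
Let $F_0\subset\dots\subset F_r$ be a maximal chain with $F_k=F$. We define faces $X_{p,q}$ of dimension $p+q$, for $0\le p\le k$ and $0\le q\le r-k$. First put $X_{p,0}:=F_p$ and $X_{k,q}:=F_{k+q}$. Then, for $q$ increasing and $p$ decreasing, let $X_{p-1,q}$ be the unique face other than $X_{p,q-1}$ which lies strictly between $X_{p-1,q-1}$ and $X_{p,q}$.

In the face lattice, the meet of $X_{p-1,q}$ and $X_{p,q-1}$ is $X_{p-1,q-1}$, and their join is $X_{p,q}$. Combining these relations along rows and columns gives
\[
X_{p,q}\wedge F=F_p,\qquad X_{p,q}\vee F=F_{k+q}.
\]
Each of the $\binom rk$ monotone lattice paths from $(0,0)$ to $(k,r-k)$ gives a maximal chain of faces $X_{p,q}$. Taking meets and joins with $F$, we recover from this chain both the path and the chain $F_0\subset\dots\subset F_r$. So all the chains obtained in this way are distinct.
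\end{proof}

Let $P\in\K^n(G_b)$ be a polytope, and let $C$ be the associated $(a,m)$-cone. The number of flags of $P$ is $\Phi[0,C]$. We choose a maximal chain $\{0\}=Y_0\subset\dots\subset Y_m=C_0$ of faces of the axis, and put
\[
F_i:=\{(x,t)\in C;\ t\in Y_i\}.
\]
These are faces of $C$ which are invariant under $(x,t)\mapsto(-x,t)$, with $F_0=\{0\}$ and $F_m=C$. Hence $\spn F_i=W_i\times\spn Y_i$ for subspaces $\{0\}=W_0\subset\dots\subset W_m=\R^a$. Put $d_i:=\dim W_i-\dim W_{i-1}$, so that $\sum_id_i=a$.

The faces between $F_{i-1}$ and $F_i$ correspond to the faces of the image of $F_i$ in $\spn F_i/\spn F_{i-1}$. This image is a proper cone, and it is invariant under an involution with a one dimensional fixed space. So it is the cone over a centrally symmetric $d_i$-polytope. By \cite[Corollary 2]{Wi} and Theorem \ref{thm:known} (i), we have $\Phi[F_{i-1},F_i]\ge2^{d_i}d_i!$. Repeated use of Lemma \ref{lem:shuffle} gives
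\[
\Phi[0,C]\ge N!\prod_{i=1}^m\frac{2^{d_i}d_i!}{(d_i+1)!}=\frac{N!\,2^a}{\prod_i(d_i+1)}.
\]
The denominator is largest when the $d_i$ differ by at most one, which proves the lower bound. The face lattice of a join is the product of the face lattices, and a $d$-dimensional Hanner polytope has $2^dd!$ flags. Hence $J_{n,b}$ attains the bound. \qed

\begin{thebibliography}{99}

\bibitem{BF} F. Barthe and M. Fradelizi, \emph{The volume product of convex bodies with many hyperplane symmetries}, Amer. J. Math. \textbf{135} (2013), 311--347.

\bibitem{BMR} B. Berndtsson, V. Mastrantonis and Y. A. Rubinstein, \emph{$L^p$-polarity, Mahler volumes, and the isotropic constant}, arXiv:2304.14363.

\bibitem{BE} L. J. Billera and R. Ehrenborg, \emph{Monotonicity of the cd-index for polytopes}, Math. Z. \textbf{233} (2000), 421--441.

\bibitem{CLXX} S. Chen, Y. Li, D. Xi and Z.-F. Xu, \emph{The Mahler conjecture in three dimensions}, arXiv:2605.09334.

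\bibitem{FM} M. Fradelizi and M. Meyer, \emph{Some functional inverse Santal\'o inequalities}, Adv. Math. \textbf{218} (2008), 1430--1452.

\bibitem{IS1} H. Iriyeh and M. Shibata, \emph{Symmetric Mahler's conjecture for the volume product in the $3$-dimensional case}, Duke Math. J. \textbf{169} (2020), 1077--1134.

\bibitem{IS2} H. Iriyeh and M. Shibata, \emph{Minimal volume product of three dimensional convex bodies with various discrete symmetries}, arXiv:2007.08736.

\bibitem{IS3} H. Iriyeh and M. Shibata, \emph{Minimal volume product of convex bodies with certain discrete symmetries and its applications}, arXiv:2203.13990.

\bibitem{IS4} H. Iriyeh and M. Shibata, \emph{Minimal volume product of three dimensional convex bodies invariant under certain groups of order four}, arXiv:2409.16785.

\bibitem{Kl} B. Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. \textbf{330} (2018), 74--108.

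\bibitem{Me} M. Meyer, \emph{Une caract\'erisation volumique de certains espaces norm\'es de dimension finie}, Israel J. Math. \textbf{55} (1986), 317--326.

\bibitem{MR} M. Meyer and S. Reisner, \emph{Inequalities involving integrals of polar-conjugate concave functions}, Monatsh. Math. \textbf{125} (1998), 219--227.

\bibitem{Na} F. Nazarov, \emph{The H\"ormander proof of the Bourgain--Milman theorem}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. \textbf{2050}, Springer, 2012, 335--343.

\bibitem{O1} OpenAI, \emph{The symmetric Mahler conjecture and its equality cases}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

\bibitem{O2} OpenAI, \emph{The Mahler conjecture for general convex bodies}, preprint, September 22, 2026, \texttt{github.com/openai/math}.

\bibitem{SR} J. Saint-Raymond, \emph{Sur le volume des corps convexes sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse 1980/81, Exp. No. 11, Univ. Paris VI, 1981.

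\bibitem{Wi} M. Winter, \emph{A relation between Mahler volume and flag number for convex polytopes}, arXiv:2610.09990.

\end{thebibliography}

\end{document}
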